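\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\one}{\mathbf{1}}
\newcommand{\crp}{\mathrm{oCRP}^{(\alpha)}}
\newcommand{\ssip}{\mathrm{SSIP}^{(\alpha)}}
\newcommand{\besq}{\mathtt{BESQ}}
\newcommand{\wt}{\widetilde}

\title{\bf RAY--KNIGHT REPRESENTATIONS\\ OF UP-DOWN CHINESE RESTAURANTS\\ IN THE FULL PARAMETER RANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

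\begin{document}
\maketitle

\begin{abstract}
Rogers and Winkel recovered the up-down ordered Chinese Restaurant Process with $\theta\ge0$ from the level sets of a L\'evy process with marked jumps. We extend this representation to the whole three-parameter family of Shi and Winkel, and so to all $\theta\ge-\alpha$. The restaurant is read from the jumps below a monotone frontier, which is found by tossing coins. We then determine when the coins are forgotten in a scaling limit. For a critical or subcritical spectrally positive L\'evy process without Gaussian component, the limiting frontier is a function of the path if and only if the path has unbounded variation. In the stable case, this gives a Ray--Knight representation, with no auxiliary randomness, of every three-parameter self-similar interval partition evolution.
\end{abstract}

\section{Introduction}

This paper is about Markov chains that move in continuous time through the set
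$$\Cc=\{(n_1,\ldots,n_k)\colon k\ge0,\ n_i\ge1\}$$
of compositions. A composition is pictured as a row of $k$ occupied tables with $n_i$ customers at the $i$-th, and $\varnothing$ is the empty restaurant. Fix $0<\alpha\le1$ and $\theta_1,\theta_2\ge0$, and put $\theta=\theta_1+\theta_2-\alpha$. A non-empty restaurant changes as follows.
\begin{itemize}
\item A table with $m$ customers gains one at rate $m-\alpha$ and loses one at rate $m$. It disappears with its last customer.
\item In each of the $k-1$ gaps between neighbouring tables, a table with one customer opens at rate $\alpha$.
\item Such a table also opens at the left end at rate $\theta_1$, and at the right end at rate $\theta_2$.
\end{itemize}
From $\varnothing$ the chain moves to $(1)$ at rate $\theta^+$. This is the \emph{up-down} $\crp(\theta_1,\theta_2)$ of Shi and Winkel \cite{SW2}. If the order of the tables is forgotten, arrivals follow the Chinese restaurant rule with parameters $(\alpha,\theta)$, whose natural range is $\theta>-\alpha$; see \cite{CSP}.

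The case $\theta_2=\alpha$ uses the ordering of \cite{PW09} and is the model of Rogers and Winkel \cite{RW}. Their main theorem recovers it from the jumps of a marked L\'evy process that cross a given level, the level playing the role of time. They also conjectured two scaling limits, which have since been established in \cite{RR,FRSW,SW2}. In continuous time the limits are the self-similar interval partition evolutions $\ssip(\theta_1,\theta_2)$.

The Ray--Knight representation has not been extended as far as the limit theory. In the continuum it is due to Forman et al.\ \cite{FPRW,FRSW} for $\theta_2=\alpha$, and Shi and Winkel \cite{SW1} gave a construction from marked L\'evy processes when $\max\{\theta_1,\theta_2\}\ge\alpha$. This region contains no negative $\theta$. For the other parameters, \cite{SW1,SW2} build the process by restarting at the death times of selected blocks. The difficulty is that a L\'evy process encodes a branching population, to which immigrants can be added freely, whereas $\theta<0$ requires births to be suppressed at a total rate that does not grow with the population. We give a representation for all $\theta_1,\theta_2\ge0$, both for the chains and for their limits.

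\subsection{Main results}

Call a spectrally positive L\'evy process $\xi$ \emph{admissible} if it has no Gaussian component, a non-zero L\'evy measure and non-positive mean. We run it as a descent from $+\infty$, indexed by $t\in\RR$: it first hits $0$ at time $0$, and its passages through successive unit intervals are independent first-passage paths. Put $I_t=\inf_{s\le t}\xi_s$.

Take $q\ge0$, $p\le1$ and a countable ordered family of \emph{initial lifetimes} $r_j>0$, independent of $\xi$, with sum $R<\infty$. Lay intervals $(s_j,s_j+r_j]$ side by side in $[0,R]$, in reverse order. Let $b(s)=s-s_j$ on the $j$-th interval and $b=0$ elsewhere on $[0,R]$. If $q>0$, let $b(s)=(s-R)/q$ for $s>R$. If $p<0$, let $b(s)=s/p$ for $s<0$. The \emph{scaffolding} is
\begin{equation}\label{scaf}
X_t=\xi_t-I_t+b(I_t),
\end{equation}
with $X_t=0$ when $b(I_t)$ is undefined. Thus, for each $j$, the path jumps from $0$ to $r_j$ and follows $\xi$ back to $0$. If $q>0$, this is preceded by a descent from $+\infty$ that is perturbed at its infimum, as in \cite{FRSW}. If $p<0$, it is followed by a similar ascent.

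The $i$-th jump of $X$ has a time $t_i$, a birth level $B_i=X_{t_i-}$ and a death level $D_i=X_{t_i}$. It \emph{crosses} $y$ if $B_i\le y<D_i$. Suppose that each jump carries a mark $f_i$, which is a non-negative path with lifetime $\zeta(f_i)=D_i-B_i$. The \emph{skewer} of a set of jumps at level $y$ lists the values $f_i(y-B_i)$ for those jumps in the set that cross $y$, in the order of the $t_i$ \cite{FPRW,RW}.

For the restaurant we take
$$q=\theta_1/\alpha,\qquad p=1-\theta_2/\alpha.$$
A \emph{$Q_\alpha$-chain} moves from $m\ge1$ up at rate $m-\alpha$ and down at rate $m$, and is absorbed at $0$. As in \cite{RW}, let $\xi$ have drift $-1$ and jumps at rate $\alpha$, given by the lifetimes of independent $Q_\alpha$-chains started from $1$. It is admissible by \cite[Proposition 2.1]{RW}. Let $r_1,\ldots,r_k$ be the lifetimes of further independent $Q_\alpha$-chains started from $n_1,\ldots,n_k$. All these chains serve as marks. We call the result the \emph{discrete scaffolding}.

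The new ingredient is the following pruning, defined whenever $0\le p\le1$, the L\'evy measure is finite and there are finitely many initial lifetimes. The \emph{clade} of a jump is the piece of path from that jump until the return to its birth level. Go through the non-initial jumps in increasing order of birth level. A jump $i$ that has not been removed is \emph{exposed} if every jump after time $t_i$ that crosses $B_i$ has been removed. For each exposed jump, toss an independent coin and remove its whole clade with probability $p$. If no jump before time $t_i$ crosses $B_i$, use probability $1\wedge(p/q)$ instead. Let $H\in[0,\infty]$ be the supremum of the death levels of retained jumps, and define the \emph{frontier}
\begin{equation}\label{front}
\ell_t=H\wedge\sup\{X_s\colon s\ge t,\ s\text{ is not in a removed clade}\}.
\end{equation}
A jump is \emph{lower} if $D_i\le\ell_{t_i}$ and \emph{upper} if $B_i\ge\ell_{t_i}$. These two sets of jumps give the lower and upper skewers. When $p<0$ there is no pruning, and we call every jump lower.

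\begin{thm}\label{thm1}
Let $0<\alpha\le1$ and $\theta_1,\theta_2\ge0$. The lower skewer of the discrete scaffolding is an up-down $\crp(\theta_1,\theta_2)$ started from $(n_1,\ldots,n_k)$. If $\theta_2\le\alpha$, every jump is lower or upper, and at levels below $H$ the upper skewer coincides with an independent up-down $\crp(\alpha-\theta_2,\alpha)$ started from $\varnothing$.
\end{thm}

For $\theta_2=\alpha$ nothing is removed, and we recover \cite[Theorems 1.2 and 2.5]{RW}. The case $\theta_2>\alpha$ is two-sided immigration in the spirit of \cite{SW1} and is included for completeness.

Unlike the representation in \cite{RW}, Theorem \ref{thm1} uses coins in addition to the marked path. Our second result says exactly when their influence survives a passage to the limit. Scaffoldings carry the Skorokhod topology, and frontiers the locally uniform one.

\begin{thm}\label{thm2}
Let $\xi^n$ be admissible processes with finite L\'evy measures that converge in distribution to an admissible process $\xi$. Fix $x>0$ and $p\in[0,1]$. Let $X^n$ and $X$ be the scaffoldings with $q=0$ and the single initial lifetime $x$, and let $\ell^n$ be the frontier of $X^n$.
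\begin{enumerate}
\item[(a)] If $\xi$ has unbounded variation, there is a measurable map $\Phi_p$, which does not depend on the approximating sequence, such that
$$(X^n,\ell^n)\stackrel{D}{\longrightarrow}(X,\Phi_p(X)).$$
\item[(b)] If $\xi$ has bounded variation and $0<p<1$, then $(X^n,\ell^n)$ is tight, but in no subsequential limit $(X,\ell)$ is $\ell$ a function of $X$.
\end{enumerate}
\end{thm}

Now let $0<\alpha<1$, and let $\IH$ be the space of interval partitions. Let $\nu$ be the Pitman--Yor \cite{PY} excursion measure of the squared Bessel process $\besq(-2\alpha)$, normalised as in \eqref{nu} below. The \emph{stable scaffolding} started from $\beta\in\IH$ is \eqref{scaf} with the following ingredients. The process $\xi$ is stable with Laplace exponent $\lambda^{1+\alpha}/(2^\alpha\Gamma(1+\alpha))$, and its jumps are the lifetimes of a Poisson process of marks with intensity $dt\,\nu(df)$. The initial marks are independent $\besq(-2\alpha)$ processes started from the lengths of the blocks of $\beta$. A skewer is now the interval partition obtained by laying intervals of the listed lengths side by side.

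\begin{thm}\label{thm3}
Let $0<\alpha<1$, $\theta_1,\theta_2\ge0$ and $\beta\in\IH$, and let $X$ be the stable scaffolding.
\begin{enumerate}
\item[(a)] Suppose that $\theta_2\le\alpha$. There is a continuous non-increasing process $\ell$, which is a measurable function of the unmarked path $X$, such that every jump is lower or upper and the following holds. Let $C_n\in\Cc$ satisfy $C_n/n\to\beta$, and let $(X^n,\ell^n)$ be the discrete scaffolding and frontier started from $C_n$, with times divided by $2n^{1+\alpha}$ and levels by $2n$. Then $(X^n,\ell^n)\stackrel{D}{\longrightarrow}(X,\ell)$.
\item[(b)] For all $\theta_1,\theta_2\ge0$, the lower skewer is an $\ssip(\theta_1,\theta_2)$ started from $\beta$. If $\theta_2\le\alpha$, then at levels below $\sup\ell$ the upper skewer coincides with an independent $\ssip(\alpha-\theta_2,\alpha)$ started from $\varnothing$.
\end{enumerate}
\end{thm}

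The idea of obtaining a negative dimension by splitting level sets along a monotone frontier is due to Pitman and Winkel \cite{PW18}. They split Brownian local time along a curve built from skew Brownian motion. A\"id\'ekon, Shi and Wang \cite{ASW} have recently constructed the marked stable process from two coupled squared Bessel flows driven by a Brownian motion. Our stable frontiers resemble flow lines of intermediate parameter in their picture, but we use neither the flows nor their driving noise.

To prove measurability we follow the scheme of Yamada and Watanabe \cite{YW,Kurtz} and compare two frontiers that are conditionally independent given $X$. In place of a stochastic differential equation we use the Mecke formula. It shows that two frontiers which can separate at all produce discrepancies of height greater than $h$ at a rate proportional to $W'(h)/W(h)$, where $W$ is the scale function of $\xi$. This rate must be integrable at $0$, which fails precisely for unbounded variation.

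\subsection{Structure}

Section \ref{sec2} proves Theorem \ref{thm1} and extracts the properties of the frontier that are needed later. Section \ref{sec3} passes these properties to the limit, shows that they determine the frontier, and deduces Theorems \ref{thm2} and \ref{thm3}.

\section{Proof and extensions of Theorem \ref{thm1}}\label{sec2}

Write $P_r$ for the law of $\xi$ started from $r>0$ and stopped at $0$. Let $\N$ be the It\^o measure of the excursions of $\xi-I$, with $-I$ as local time, and let $V=V(e)$ be the length of an excursion $e$. If $\xi$ has bounded variation, with drift $-\gamma$ and L\'evy measure $\Pi$, then
\begin{equation}\label{bv}
\N=\gamma^{-1}\int\Pi(dr)\,P_r.
\end{equation}
Throughout this section $\Pi$ is finite and there are finitely many initial lifetimes. Let $a$ be the total mass of $\N$, so that $a=\alpha$ for the discrete scaffolding.

\subsection{Pruning the genealogy}

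Regard jump $i$ as an individual alive at the levels in $[B_i,D_i)$. The parent of a non-initial jump $i$ is the last jump before $t_i$ that crosses $B_i$. If there is none, $i$ is an immigrant. We use the following description, valid for $p\ge0$, from \cite{Lambert} and \cite[statements (S) and (S$^-$)]{RW}. Individuals give birth independently at rate $a$ per unit level, immigrants arrive at rate $qa$, and newcomers have independent, identically distributed lifetimes and marks. Among the living, a child is placed immediately to the right of its parent and an immigrant at the far left. The clade of a newcomer encodes that individual and its descendants, and has law $\N/a$. Our parametrisation differs from that of \cite{RW} only in the speed of descent between immigrant clades, which does not affect skewers.

\begin{lem}\label{prune}
Let $0\le p\le1$.
\begin{enumerate}
\item[(i)] The retained individuals evolve as just described, with two changes. The right-most living one gives birth at rate $(1-p)a$, and the immigration rate is $(q-p)^+a$ while none is alive.
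\item[(ii)] The birth levels and paths of the clades removed below level $H$ are the atoms $(u,e)$ with $u<H$ of a Poisson measure $\Pp$ of intensity $p\,du\,\N(de)$. This measure can be chosen, on an extension of the probability space, independent of the retained population and the clades removed above $H$ taken together.
\end{enumerate}
Both statements hold with the marks included.
\end{lem}

\begin{proof}
At every level, the living retained individuals are to the left of the living removed ones. This follows by induction over the births. Indeed, a retained newcomer is placed at the far left or immediately to the right of a retained parent. A removed newcomer either has a removed parent or is exposed, and in both cases has no retained individual on its right.

The exposed newcomers are therefore the children of the right-most living retained individual or, when there is none, the immigrants. The coins split the first of these Poisson clocks into independent clocks of rates $(1-p)a$ for retention and $pa$ for removal. They split the second into clocks of rates $(q-p)^+a$ and $(p\wedge q)a$. This proves (i), and shows that the retained population is not influenced by the removed one.

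If $q\le p$, then $H$ is the first level at which no retained individual is alive. If $q>p$, then $H=\infty$. So the removal clock has rate $pa$ at all levels below $H$, whatever the state, and rate $qa$ above $H$. We may realise it by one Poisson process below $H$ and another above $H$, independent of each other and of the clocks in (i). Each ring starts an independent clade of law $\N/a$, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\theta_2\le\alpha$. If $t$ is not in a removed clade and is the time of a jump, then $X_t\le\ell_t$. After a removed clade with birth level $u$, no retained jump crosses $u$, so $\ell=u\wedge H$ throughout that clade. Hence the retained jumps are the lower ones and the removed jumps are the upper ones. With $a=\alpha$ we have
$$qa=\theta_1,\qquad(1-p)a=\theta_2,\qquad(q-p)^+a=\theta^+,\qquad pa=\alpha-\theta_2.$$
The marks are independent $Q_\alpha$-chains, so Lemma \ref{prune}(i) gives the lower skewer the rates of an up-down $\crp(\theta_1,\theta_2)$. A newly removed clade lies to the left of all living removed individuals. By Lemma \ref{prune}(ii), the upper skewer below $H$ is therefore that of an independent unpruned population with immigration at rate $\alpha-\theta_2$ on the left.

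Let $\theta_2>\alpha$. After time $0$, the scaffolding consists of independent clades whose birth levels form a Poisson process of rate $|p|\alpha=\theta_2-\alpha$, in increasing order of birth level. Each starts with a table at the far right. The total rate at the right end is thus $\theta_2$, and the rate out of $\varnothing$ is $\theta$. \qed

\begin{rem}
The pruning does not look at the marks. The same proof therefore gives an arbitrary rate $\theta_2\ge0$ at the right end for the generalised restaurants of \cite[Theorem 2.8]{RW}, when all new tables have the same initial size distribution.
\end{rem}

\subsection{Three properties of the frontier}\label{sec23}

From now on $0\le p\le1$, unless stated otherwise. For any scaffolding $X$ and any continuous non-increasing $\ell$ that vanishes on $[0,\infty)$, put
$$H=\sup\ell,\qquad T(u)=\inf\{t\colon\ell_t<u\}.$$
A level $u\in(0,H)$ is \emph{regular} if $\ell$ takes the value $u$ only at $T(u)$, and $X$ is continuous at $T(u)$ with value $u$. A level $u\in[0,H)$ is a \emph{root} if $X_t>\ell_t=u$ for some $t$. The \emph{height} of a root $u$ is $\sup\{X_t-u\colon\ell_t=u\}$.

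For regular $u$ and an excursion $e$, define $(X^{u,e},\ell^{u,e})$ by insertion. Leave both paths unchanged after $T(u)$ and shift their earlier parts to the left by $V(e)$. On the resulting gap $[T(u)-V,T(u)]$, let the scaffolding follow $u+e$ and the frontier equal $u$.

Finally, let $\Lambda_y=\Lambda_y(X)$ record the pairs $(B_i,D_i)$ of the jumps with $B_i<y$, together with their order in time, but not the times themselves. These jumps are enumerated by decreasing size, with ties broken by time. Their \emph{labels} form the sequence $c_y=(\ell_{t_i}\wedge y)_{i\colon B_i<y}$. We will use the following properties of a random pair $(X,\ell)$.
\begin{itemize}
\item[(F1)] Almost surely, every jump is lower or upper, and all but countably many $u\in(0,H)$ are regular.
\item[(F2)] For every measurable $F\ge0$,
$$\EE\sum_{\text{roots }u}F(X,\ell,u)=p\,\EE\int_0^Hdu\int\N(de)\,F(X^{u,e},\ell^{u,e},u).$$
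\item[(F3)] For Lebesgue-almost every $y>0$, the labels $c_y$ are conditionally independent of $X$ given $\Lambda_y$.
\end{itemize}

For a jump with $B_i<y<D_i$, let $Y^i$ be the path of $X-y$ from $t_i$ until it next hits $0$. If $q>0$, let $Y^\infty$ be the path of $X$ before it first hits $y$, shifted to end at time $0$. We will obtain (F3) from the last assertion of the next lemma.

\begin{lem}\label{discrete}
The frontier \eqref{front} is continuous and satisfies {\rm(F1)} and {\rm(F2)}. Given $(\Lambda_y,c_y)$, the paths $Y^i$ and $Y^\infty$ are independent, $Y^i$ has law $P_{D_i-y}$, and $Y^\infty$ has its unconditional law.
\end{lem}

\begin{proof}
Excising the removed clades leaves a piecewise linear path without negative jumps. Its future supremum is continuous and decreases only where the path is descending along it. This gives continuity and (F1).

The roots are the levels below $H$ of the atoms of $\Pp$. Adding an atom $(u,e)$ grafts a clade at level $u$ onto the right-most retained individual, or adds an immigrant clade if there is none. In both cases $(X,\ell)$ becomes $(X^{u,e},\ell^{u,e})$, and $H$ is unchanged. So (F2) is the Mecke formula \cite[Theorem 4.1]{LP} for $\Pp$.

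Removing a clade born above $y$ does not change $\ell\wedge y$. Thus $(\Lambda_y,c_y)$ is determined by the individuals born below $y$, with their lifetimes and coins. The last assertion follows because births and immigration above $y$ are independent of these.
\end{proof}

\section{Scaling limits}\label{sec3}

After collecting known results in Section \ref{sec31}, we show in Section \ref{sec32} that limits of frontiers inherit the properties above. Section \ref{sec33} contains the uniqueness argument, and Section \ref{sec34} completes the proofs.

\subsection{Material from the literature}\label{sec31}

\subsubsection{Spectrally positive L\'evy processes}

Let $\xi$ be admissible and put $w(h)=\N(\sup e>h)\in(0,\infty)$. The following facts are in \cite[Chapters 6--8]{Kyp}. Suppose that $\xi$ has unbounded variation. Under $\N$, excursions leave $0$ continuously and are Markov with the transitions of $(P_r)$. The scale function $W$ is continuously differentiable on $(0,\infty)$, with $W(0)=0$ and $w=W'/W$. For $0<r<h$, the $P_r$-probability of exceeding $h$ is $\pi_h(r)=1-W(h-r)/W(h)$. Hence
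\begin{equation}\label{scale}
\lim_{r\downarrow0}\frac{\pi_h(r)}{r}=w(h)\qquad\text{and}\qquad\int_0^1w(h)\,dh=\infty.
\end{equation}
For any admissible $\xi$, the ascending ladder height process has no drift, so the closed range of the running supremum is Lebesgue-null. We need this in the following form.

\begin{lem}\label{nocreep}
Almost surely, for Lebesgue-almost every $u>0$, there are no times $g<d$ with $X_{g-}=X_g=u$ and $X>u$ on $(g,d)$.
\end{lem}

\begin{proof}
First replace $X$ by the L\'evy process started from a fixed level at time $0$. If $t\in(g,d)$ is rational, then $\xi_t-u$ is in the closed range of the running supremum of $(\xi_t-\xi_{(t-s)-})_{0\le s\le t}$, which is a copy of the L\'evy process started from $0$. So such levels $u$ form a null set.

Now consider $X$. If $g$ is interior to an excursion interval of $\xi-I$, then $X-\xi$ is constant near $g$, and only countably many constants occur. Left endpoints of excursion intervals account for countably many levels. At any other time $g$ with $X_g>0$, the path takes smaller values immediately afterwards, since $b$ is strictly increasing just to the left of $I_g$.
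\end{proof}

\subsubsection{Interval partition evolutions}

An element of $\IH$ is a set $\beta$ of disjoint open intervals that cover some $[0,\|\beta\|]$ up to a null set. The metric $d_H$ is the Hausdorff distance between the complements of their unions. Compositions are regarded as elements of $\IH$. The measure $\nu$ is carried by continuous excursions from $0$, satisfies
\begin{equation}\label{nu}
\nu(\sup f\ge x)=\frac{2\alpha(1+\alpha)}{\Gamma(1-\alpha)}\,x^{-1-\alpha},
\end{equation}
and makes $f$ evolve as a $\besq(-2\alpha)$ after reaching $x$. We use the following results, for $0<\alpha<1$.
\begin{itemize}
\item[(R1)] \cite[Theorem 1.3]{RW} Let $\alpha'\in[0,1]$, and let $Z_n$ be $Q_{\alpha'}$-chains with $Z_n(0)/n\to z$. Then $Z_n(2n\,\cdot)/n$ converges in distribution to $\besq_z(-2\alpha')$, jointly with the absorption times. (The statement there has $Z_n(0)=\lfloor nz\rfloor$; this form follows by rescaling and monotonicity.)
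\item[(R2)] \cite[Theorem 1.5 and Corollary 3.13]{RW} With the scaling of Theorem \ref{thm3}, the L\'evy process of the discrete scaffolding converges to that of the stable scaffolding. Let $\nu_n$ be $2\alpha n^{1+\alpha}$ times the law of $Z(2n\,\cdot)/n$, for a $Q_\alpha$-chain $Z$ started from $1$. Then $\nu_n(\zeta>\varepsilon)\to\nu(\zeta>\varepsilon)$ for all $\varepsilon>0$.
\item[(R3)] \cite{FPRW,FRSW} For $p\ge0$, the skewer of all jumps of the stable scaffolding is path-continuous, and its total mass is a $\besq_{\|\beta\|}(2\theta_1)$.
\item[(R4)] \cite{SW2} If $S_n$ are up-down $\crp(\theta_1,\theta_2)$ with $S_n(0)/n\to\beta$ in $\IH$, then $S_n(2n\,\cdot)/n$ converges in distribution, in the Skorokhod topology, to an $\ssip(\theta_1,\theta_2)$ started from $\beta$. The limit has continuous paths.
\end{itemize}

\subsection{Limits of frontiers}\label{sec32}

In this subsection, $p\in[0,1]$ and $q\ge0$ are fixed, and $\xi^n\to\xi$ as in Theorem \ref{thm2}. Each $X^n$ has finitely many initial lifetimes, and these converge in distribution, as interval partitions, to those of $X$. Excursions and marks are extended by $0$ to all of $\RR$.

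The process $\xi$ passes below a fixed level immediately after hitting it, so first-passage times are almost surely continuous functionals of its path. This has three standard consequences. First, $P^n_{r_n}\to P_r$ whenever $r_n\to r>0$, jointly with the durations. Second, $X^n\to X$ in distribution, since the functions $b$ converge and $I$ passes each discontinuity of $b$ at a single time, at which $\xi$ is continuous. Third, for all but countably many $h>0$,
\begin{equation}\label{Nconv}
\N_n(\,\cdot\,;\sup e>h)\longrightarrow\N(\,\cdot\,;\sup e>h)\quad\text{weakly, jointly with }V.
\end{equation}
Indeed, the first excursion higher than $h$, its length, and its local time (which is exponential with rate $w(h)$) are then almost surely continuous functionals.

\begin{prop}\label{limit}
The sequence $(X^n,\ell^n)$ is tight. Along any convergent subsequence, with limit $(X,\ell)$, the levels $H^n$ converge jointly to $H=\sup\ell$, and {\rm(F1)} and {\rm(F2)} hold. If $q=0$, then $X\le H$ on $\{\ell=H\}$. If $\xi$ has unbounded variation, then {\rm(F3)} holds.
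\end{prop}

\begin{proof}
\emph{Tightness and {\rm(F1)}.} By considering regular levels between $\ell^n_t$ and $\ell^n_s$, we get
$$\ell^n_s-\ell^n_t\le\sup_{s\le s'\le t'\le t}(X^n_{s'}-X^n_{t'}),\qquad s<t.$$
Since $X$ has no negative jumps, $(\ell^n)$ is tight. By passing to a subsequence and using Skorokhod's representation, we may assume that $\xi^n$, the initial lifetimes, $X^n$, $\ell^n$, $H^n\in[0,\infty]$ and $\Pp^n$ all converge almost surely. For $\Pp^n$, this means that the atoms in $[0,y]\times\{\sup e>h\}$ converge for a dense set of $(y,h)$. By \eqref{Nconv} and Lemma \ref{prune}, the limit $\Pp$ is Poisson with intensity $p\,du\,\N(de)$ and is independent of $\lim H^n$.

If $u$ is regular for $\ell^n$, then $X^n=u$ at time $T^n(u)$, which forces $I^n\le R^n+qu$ at that time. Thus $T^n(u)$ stays bounded for every $u<\lim H^n$, and so $\lim H^n=H$.

Exclude the countably many $u\in(0,H)$ that are values of $\ell$ on an interval, endpoints of a jump of $X$, or irregular for some $\ell^n$ with $H^n>u$. For the remaining $u$ we have $T^n(u)\to T(u)$, so $u\in\{X_{T(u)-},X_{T(u)}\}$ and $u$ is regular. A jump with $B_i<\ell_{t_i}<D_i$ would give such a jump of $X^n$ for large $n$. This proves (F1).

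\emph{Property {\rm(F2)}.} Almost surely the atoms of $\Pp$ have distinct levels, none equal to $0$ or $H$. Let $(u,e)$ be an atom with $u<H$. The approximating clades lie in a bounded time interval. Along a subsequence they converge to an interval on which $\ell=u$ and $X$ follows $u+e$. So $u$ is a root of height at least $\sup e$.

Conversely, suppose that $\ell_t=u<H$ and $X_t=u+h$ with $h>0$. Choose $t_n\to t$ with $X^n_{t_n}\to X_t$. Then $t_n$ lies in a removed clade with birth level tending to $u$ and height at least $h-o(1)$. So $\Pp$ has an atom $(u,e)$ with $\sup e\ge h$. Hence the roots and their heights are exactly those given by the atoms of $\Pp$ below $H$. If $q=0$, all removed clades are born below $H^n$, and the same argument excludes $X_t>\ell_t=H$.

Now apply (F2) for $(X^n,\ell^n)$ to a bounded continuous function of the two paths, the root and its height, which vanishes for large roots and for small heights. The sums on the left converge almost surely by the preceding paragraphs. They are uniformly integrable, being bounded by a constant times Poisson variables with bounded means. On the right, insertion is jointly continuous in the paths and in $(e,V)$ when $u$ is regular for the limit. So the right-hand sides converge by \eqref{Nconv} and dominated convergence. Such test functions determine both measures, and (F2) follows.

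\emph{Property {\rm(F3)}.} By Fubini's theorem, almost every $y$ has the following properties almost surely: it is not a birth or death level, the conclusion of Lemma \ref{nocreep} holds at $y$, and $X$ passes below $y$ immediately at the end of each $Y^i$ and of $Y^\infty$. Fix such a $y$.

Jumps born below $y$ lie in a bounded time interval. For all but countably many $\varepsilon>0$, the finite ordered list of those larger than $\varepsilon$ converges, together with its labels, its paths $Y^i$, and $Y^\infty$. Since $P^n_{r_n}\to P_r$, the conditional law in Lemma \ref{discrete} passes to the limit for this list. Let $\varepsilon\downarrow0$. We find that the conditional law of all the paths $Y^i$ and $Y^\infty$ given $(\Lambda_y,c_y)$ depends only on $\Lambda_y$.

By Lemma \ref{nocreep}, every jump born above $y$ belongs to one of these paths. Together with $\Lambda_y$, they therefore determine the ordered family of all pairs $(B_i,D_i)$. For unbounded variation this family determines $X$. Indeed, elapsed times are recovered by counting small non-initial jumps, by the law of large numbers, and the jump times are dense where $X>0$. This proves (F3).
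\end{proof}

\subsection{Uniqueness of the frontier}\label{sec33}

In this subsection $\xi$ has unbounded variation. We first show that the lowest part of an excursion carries no information about its height.

\begin{lem}\label{germ}
Let $\kappa$ be a measurable function of excursions with values in $[0,1]$. Suppose that, for each $\varepsilon$ in a sequence decreasing to $0$, $\kappa(e)$ is $\N$-almost everywhere equal to a measurable function of $\Lambda_\varepsilon(e)$. Then there is $c\in[0,1]$ such that $\N(\kappa;\sup e>h)=c\,w(h)$ for all $h>0$.
\end{lem}

\begin{proof}
Fix $s>0$ and work on $\{V>s\}$. Given $e|_{[0,s]}$, the rest of the excursion is the concatenation of independent first-passage paths from $2^{-j+1}e(s)$ to $2^{-j}e(s)$, $j\ge1$. If $\varepsilon\le2^{-m}e(s)$, then $\Lambda_\varepsilon(e)$ does not depend on the first $m$ of them. By Kolmogorov's zero--one law, $\kappa$ is almost everywhere on $\{V>s\}$ a function of $e|_{[0,s]}$.

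Excursions leave $0$ continuously. For $0<\delta<h$, the Markov property therefore gives
$$\N(\kappa;\sup e>h)=\lim_{s\downarrow0}\N\Big(\kappa\,\pi_h(e(s));\ V>s,\ \sup_{[0,s]}e\le\delta\Big).$$
By \eqref{scale}, the ratio $\pi_h/\pi_1$ is uniformly close to $w(h)/w(1)$ on $(0,\delta]$ when $\delta$ is small. Compare the formula with the one for $h=1$ and let $\delta\downarrow0$.
\end{proof}

\begin{prop}\label{unique}
Let $(X,\ell)$ satisfy {\rm(F1)--(F3)}, and let $\ell'$ be a conditionally independent copy of $\ell$ given $X$, with supremum $H'$. Then $\ell\wedge H'=\ell'\wedge H$ almost surely.
\end{prop}

\begin{proof}
Fix $0<y<z$. For $u\le y$ let
$$A_u=\{t\colon X_t>z,\ \ell_t\le u,\ \ell_t<H\},$$
define $A'_u$ from $\ell'$ in the same way, and put $\chi(u)=\one\{A_u\ne A'_u\}$. We will show that
\begin{equation}\label{goal}
\EE\,\chi(y\wedge H\wedge H')=0.
\end{equation}
This suffices, for the following reason. If the conclusion fails then, possibly after exchanging the frontiers, $\ell_t<y<z<\ell'_t\wedge H$ for some $t$ and some rational $y,z$. Take $v\in(z,\ell'_t)$ regular for $\ell'$. The time $T'(v)$ is later than $t$ and $X_{T'(v)}=v$. So $T'(v)\in A_y\setminus A'_y$, while $y<H\wedge H'$.

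If $p=0$, there are no roots and \eqref{goal} is immediate. Assume that $p>0$.

\emph{Step 1: the effect of an insertion on the second frontier.} Let $K(X,\cdot)$ be the conditional law of $\ell$ given $X$. We work under the measure $\PP(dX,d\ell)\one\{u<H\}\,du\,\N(de)$ and write $\wt X=X^{u,e}$. By (F2), every almost sure property of $X$ holds almost everywhere for $\wt X$. In particular, every almost sure property of $(X,\ell)$ holds for $(\wt X,\ell')$ when $\ell'$ is sampled from $K(\wt X,\cdot)$.

By (F3), there are a countable dense set $\mathcal Y$ of levels and kernels $K_v$, $v\in\mathcal Y$, such that the labels $c_v$ have law $K_v(\Lambda_v(X),\cdot)$ under $K(X,\cdot)$. The same then holds for $\wt X$. For $v<u$ we have $\Lambda_v(\wt X)=\Lambda_v(X)$. Letting $v\uparrow u$ in $\mathcal Y$, we see that the labels $c'_u=(\ell'_{t_i}\wedge u)_{B_i<u}$ have the same law under $K(X,\cdot)$ and $K(\wt X,\cdot)$.

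If $v<u$ is regular for $\ell'$, there are jumps at times decreasing to $T'(v)$. Their birth levels and labels tend to $v$. Hence, for any $u>0$,
\begin{equation}\label{labels}
H'\wedge u=\sup_{B_i<u}(\ell'_{t_i}\wedge u),\qquad T'(u)=\inf\{t_i\colon B_i<u,\ \ell'_{t_i}<u\}\quad\text{if }u\le H'.
\end{equation}
It follows that, on the event $\{u\le H'\}$, the law of $T'(u)$ under $K(\wt X,\cdot)$ is obtained from its law under $K(X,\cdot)$ by moving the values smaller than $T(u)$ to the left by $V$.

By (F2), at a root $u$ of $\ell'$ the set $\{\ell'=u\}$ is an interval ending at $T'(u)$. On this interval the scaffolding makes one excursion above $u$, and it is continuous at both ends. By Lemma \ref{nocreep}, the only such excursion of $\wt X$ above $u$ is the inserted one. Thus, under $K(\wt X,\cdot)$,
\begin{equation}\label{same}
\text{if $u$ is a root of $\ell'$, then $\{\ell'=u\}$ is the inserted interval and $T'(u)=T(u)$.}
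\end{equation}

\emph{Step 2: counting the changes of $\chi$.} The set $A_u$ grows only at roots of height greater than $z-u$. Their expected number in $[0,y]$ is at most $p\,y\,w(z-y)$. So $\chi$ is a step function with $\chi(0)=0$ and an integrable number of steps. At a common root of the two frontiers, \eqref{same} and (F2) show that $A$ and $A'$ gain the same new times, so $\chi$ does not change. By symmetry,
\begin{equation}\label{sum}
\EE\,\chi(y\wedge H\wedge H')=2\,\EE\sum_{\text{roots $u$ of }\ell}\one\{u\le y\wedge H'\}\big(\chi(u)-\chi(u-)\big),
\end{equation}
and only roots of height greater than $z-u$ contribute.

We evaluate the right-hand side by (F2). So consider $\wt X$ with $\sup e>z-u$, with first frontier $\ell^{u,e}$, and with a second frontier sampled from $K(\wt X,\cdot)$ that satisfies $u\le H'$. Then $A_{u-}$ and $A'_{u-}$ consist of the times at which $\wt X>z$ after $T(u)$ and after $T'(u)$, respectively. There are three cases. In the first two, $A'_u=A'_{u-}$ by \eqref{same}.
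\begin{itemize}
\item If $T'(u)>T(u)$, then $\chi(u)=1$. The change is $+1$ if $\wt X\le z$ on $(T(u),T'(u)]$, and $0$ otherwise.
\item If $T'(u)<T(u)-V$, then $\chi(u-)=1$. The change is $-1$ if $\wt X\le z$ on $(T'(u),T(u)-V]$, and $0$ otherwise.
\item If $T'(u)=T(u)$, then $\chi(u-)=0$. The change is $+1$ if $u$ is not a root of $\ell'$, and $0$ otherwise.
\end{itemize}
For the original triple $(X,\ell,\ell')$, let $E_u$ be the event that $u<H\wedge H'$ and $X\le z$ between $T(u)$ and $T'(u)$. Since $\PP(H'=u)=0$ for almost every $u$, Step 1 shows that the first two cases contribute
$$2p\int_0^yw(z-u)\Big[\PP\big(E_u,\ T'(u)>T(u)\big)-\PP\big(E_u,\ T'(u)<T(u)\big)\Big]du$$
to \eqref{sum}. This vanishes by symmetry. We are left with
\begin{equation}\label{left}
\EE\,\chi(y\wedge H\wedge H')=2p\,\EE\int_0^{y\wedge H}\N(\kappa_u;\sup e>z-u)\,du,
\end{equation}
where, with the dependence on $(X,\ell)$ suppressed,
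$$\kappa_u(e)=K\big(X^{u,e},\{u\le H',\ T'(u)=T(u),\ u\text{ is not a root of }\ell'\}\big).$$
Note that $\kappa_u$ does not depend on $y$ or $z$.

\emph{Step 3: the frontiers cannot separate.} Fix $(X,\ell,u)$ outside a null set, and let $v\in\mathcal Y$ with $v>u$. The inserted jumps born below $v$ accumulate at both ends of the inserted interval. By \eqref{same}, $u$ is therefore a root of $\ell'$ if and only if $H'\wedge v>u$ and all these jumps have label $u$. Together with \eqref{labels}, this expresses the event defining $\kappa_u$ through the labels $c'_v$ and the knowledge of which jumps were inserted. The law of $c'_v$ is $K_v(\Lambda_v(X^{u,e}),\cdot)$. Both $\Lambda_v(X^{u,e})$ and the set of inserted jumps in it depend on $e$ only through $\Lambda_{v-u}(e)$.

Thus Lemma \ref{germ} applies to $\kappa_u$. Put $c(u)=\EE[\one\{u<H\}\N(\kappa_u;\sup e>1)]/w(1)$. Then \eqref{left} becomes
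\begin{equation}\label{renewal}
\EE\,\chi(y\wedge H\wedge H')=2p\int_0^yc(u)\,w(z-u)\,du.
\end{equation}
The left-hand side is at most $1$. Let $y\uparrow z$ and integrate over $z\in(0,m+1)$ to obtain
$$2p\int_0^mc(u)\,du\int_0^1w(h)\,dh\le m+1,\qquad m>0.$$
The second integral is infinite by \eqref{scale}. So $c=0$ almost everywhere, and \eqref{renewal} gives \eqref{goal}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec34}

\begin{proof}[Proof of Theorem \ref{thm2}]
Tightness is part of Proposition \ref{limit}.

(a) Take any two subsequential limit laws, and let $(X,\ell)$ have their average as its law. They have the same $X$-marginal, so the average also satisfies (F1)--(F3), and $X\le H$ on $\{\ell=H\}$. Let $\ell'$ be as in Proposition \ref{unique}. On $\{H<H'\}$ we have $\ell=\ell'\wedge H$. A level $v\in(H,H')$ that is regular for $\ell'$ would then give $X_{T'(v)}=v>H=\ell_{T'(v)}$, which is impossible. By symmetry $H=H'$, and so $\ell=\ell'$. The conditional law of $\ell$ given $X$ is therefore a point mass, at $\Phi_p(X)$ say. Both limit laws are then the law of $(X,\Phi_p(X))$. The two limits may come from different approximating sequences, so $\Phi_p$ does not depend on the sequence.

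(b) Let $(X,\ell)$ be a subsequential limit. Since $X$ cannot descend faster than at speed $\gamma$, regular levels $u<v$ satisfy $v-u\le\gamma(T(u)-T(v))$. The image of Lebesgue measure on $(0,H)$ under $T$ is thus at most $\gamma\one\{X_t>0\}\,dt$. Write $X\oplus_te$ for $X$ with $e$ inserted at time $t$, the earlier part being shifted left. By \eqref{bv}, the compensation formula and the strong Markov property,
$$\EE\sum_{\text{non-initial }i}G(X,t_i)=\gamma\,\EE\int\one\{X_t>0\}\,dt\int\N(de)\,G(X\oplus_te,\,t-V)$$
for measurable $G\ge0$. For a root $u$, let $g_u$ be the left endpoint of $\{\ell=u\}$. By (F2) and \eqref{bv} it is the time of a non-initial jump, and
$$\EE\sum_{\text{roots }u}G(X,g_u)\le p\,\EE\sum_{\text{non-initial }i}G(X,t_i).$$
Suppose that $\ell$ is a function of $X$. Then we may let $G(X,t)$ indicate that $t=g_u$ for a root $u\le1$ of height greater than $1$. This gives $\mu\le p\mu$, where $\mu=p\,w(1)\,\EE(H\wedge1)$. Since $H\ge x$, we have $0<\mu<\infty$, which contradicts $p<1$.
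\end{proof}

For Theorem \ref{thm3} we need the convergence of the marks. It is announced in \cite[Remark 3.14]{RW}, and we include a proof in the form required here.

\begin{lem}\label{marks}
For each $\varepsilon>0$, the restrictions of $\nu_n$ to $\{\zeta>\varepsilon\}$ converge weakly to that of $\nu$, jointly with the lifetime.
\end{lem}

\begin{proof}
A $Q_\alpha$-chain started from $1$ reaches $m$ with probability $1/s(m)$, where
$$s(m)=\sum_{j=0}^{m-1}\prod_{i=1}^j\frac{i}{i-\alpha}\sim\frac{\Gamma(1-\alpha)}{1+\alpha}\,m^{1+\alpha}.$$
So $\nu_n(\sup f\ge x)$ converges to \eqref{nu}. Let $f^x$ be the part of $f$ after it first enters $[x,\infty)$, with $f^x=0$ if it never does. By (R1), the law of $(f^x,\zeta(f^x))$ on $\{\sup f\ge x\}$ converges. Also $\zeta(f^x)\le\zeta(f)$, with convergence $\nu$-almost everywhere as $x\downarrow0$. By (R2),
$$\lim_{x\downarrow0}\lim_{n\to\infty}\nu_n\big(\zeta(f^x)\le r<\zeta(f)\big)=0\qquad\text{for every }r>0.$$
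Apply this on a finite grid of values of $r$, and use (R2) for large lifetimes. We obtain
$$\lim_{x\downarrow0}\limsup_{n\to\infty}\nu_n\big(\zeta(f)>\varepsilon,\ \zeta(f)-\zeta(f^x)>\delta\big)=0\qquad\text{for every }\delta>0.$$
Outside this event, $f$ and $f^x$ differ by a shift of at most $\delta$ and an initial piece bounded by $x$. The lemma follows from \cite[Theorem 3.2]{Bill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $C_n/n\to\beta$, and rescale marks by $Z\mapsto Z(2n\,\cdot)/n$. We first assume that $\theta_2\le\alpha$.

\emph{Convergence of the marked scaffoldings.} By Lemma \ref{marks}, the Poisson measures of marks converge. By (R2) they converge jointly with the L\'evy processes, because the limit process is determined by its jumps. Each block of $\beta$ is a limit of blocks of $C_n/n$, whose marks and lifetimes converge by (R1). For a $Q_\alpha$-chain $Z$, the process $Z(s)+\alpha(s\wedge\zeta)$ is a non-negative local martingale, so $\EE\zeta\le Z(0)/\alpha$. Blocks of total rescaled mass $\eta$ thus have expected total rescaled lifetime at most $\eta/2\alpha$. The initial lifetimes therefore converge as interval partitions, and Proposition \ref{limit} applies.

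Along a subsequence, we may assume that $(X^n,\ell^n,H^n)\to(X,\ell,H)$ almost surely, and that the mark of each jump of $X$ is the uniform limit of the marks of the corresponding jumps of $X^n$. A jump cannot be both lower and upper, so those jumps eventually lie on the same side of the frontier as their limit.

\emph{Convergence of the skewers.} Let $M^n(y)$ and $M(y)$ be the total masses of the skewers of all jumps. The contribution of each jump converges, so $\liminf M^n(y)\ge M(y)$. By the transition rates and (R3),
$$\EE M^n(y)=\|C_n\|/n+2\theta_1y\longrightarrow\|\beta\|+2\theta_1y=\EE M(y).$$
Hence $M^n(y)\to M(y)$ in $L^1$, by Scheff\'e's argument. So, with high probability, finitely many jumps carry all but an arbitrarily small part of the mass at level $y$, for all large $n$. The lower and upper skewers at each fixed $y$ therefore converge in probability for $d_H$.

The function $M$ is continuous by (R3) and is a sum of non-negative continuous functions, one for each jump. By Dini's theorem the sum converges locally uniformly. Consequently the skewer of any set of jumps is $d_H$-continuous in the level. By Theorem \ref{thm1} and (R4), the lower skewer is an $\ssip(\theta_1,\theta_2)$ started from $\beta$. The assertion about the upper skewer follows in the same way, since $H^n\to H$.

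\emph{Measurability.} If $\theta>0$, then $H=\infty$. If $\theta\le0$, the number of customers in the discrete lower skewer is a $Q_{-\theta}$-chain, and $H^n$ is its rescaled absorption time. By (R1), the mass of the limiting lower skewer is then a $\besq_{\|\beta\|}(2\theta)$ with absorption time $H$. So $H=0$ if $\beta=\varnothing$. Otherwise $H>0$, and
\begin{equation}\label{cover}
\text{every $y\in(0,H)$ satisfies $B_i<y<D_i$ for some lower jump $i$.}
\end{equation}
As in the proof of Theorem \ref{thm2}, average two subsequential limit laws of $(X,\ell)$ and take $\ell'$ as in Proposition \ref{unique}. Suppose that $H<H'$, so that $\theta\le0$ and $H>0$. By \eqref{cover} for $\ell'$, some jump satisfies $B_i<H<D_i\le\ell'_{t_i}$. But then $\ell_{t_i}=\ell'_{t_i}\wedge H=H$, and this jump is neither lower nor upper for $\ell$. This contradicts (F1). Thus $H=H'$ and $\ell=\ell'$. It follows that $\ell$ is one and the same function of $X$ in all subsequential limits. This proves (a), and (b) for $\theta_2\le\alpha$.

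If $\theta_2>\alpha$, no frontier is needed. The part of the scaffolding after time $0$ consists of the same Poisson family of marked excursions as immigration at rate $\theta_2-\alpha$, taken in the opposite order. By (R3), $M$ is continuous with mean $\|\beta\|+2\theta y$. The first two parts of the proof now give (b).
\end{proof}

\subsection{Consequences and further questions}

The frontier of Theorem \ref{thm2}(a) can be computed from the given path.

\begin{cor}
Let $\xi$ be admissible with unbounded variation and started from $x$. Obtain $\xi^\varepsilon$ by deleting the compensated sum of its jumps smaller than $\varepsilon$. Form the scaffoldings with $q=0$ by stopping these processes at $0$ and shifting them to end at time $0$. Then the frontiers $\ell^\varepsilon$ converge in probability to $\Phi_p(X)$ as $\varepsilon\downarrow0$.
\end{cor}

\begin{proof}
We have $X^\varepsilon\to X$ in probability. By Theorem \ref{thm2}(a), $(X,\ell^\varepsilon)\to(X,\Phi_p(X))$ in distribution. Every limit point in distribution of $(X,\ell^\varepsilon,\Phi_p(X))$ therefore has equal second and third coordinates.
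\end{proof}

For $\theta_2\le\alpha$, the stable scaffolding does not depend on $\theta_2$. A single marked path thus carries all the corresponding evolutions.

\begin{cor}
Fix $\alpha$, $\theta_1$ and $\beta$, and let $0\le\theta_2<\theta_2'\le\alpha$. In Theorem \ref{thm3}, almost surely, the $\ssip(\theta_1,\theta_2)$ is at every level an initial segment of the $\ssip(\theta_1,\theta_2')$. For $\theta_1=0$, this embeds an evolution with $\besq(2\theta)$ total mass, for each $\theta\in[-\alpha,0]$, in the scaffolding of \cite{FPRW}.
\end{cor}

\begin{proof}
In the discrete model, toss the coins for both parameters with one uniform variable per jump. We claim, by induction over births, that an individual removed for $\theta_2'$ is also removed for $\theta_2$. This is clear if its parent is removed for $\theta_2$. Otherwise it is exposed for both parameters, and its removal probability is at least as large for $\theta_2$. So the discrete frontiers are ordered. Their limits are functions of $X$, so they converge jointly and the order persists.
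\end{proof}

Theorem \ref{thm2} does not cover L\'evy processes with a Gaussian component. For these, Lemma \ref{nocreep} fails and the jumps no longer determine the path. The Brownian construction of \cite{PW18} suggests that the conclusion of part (a) still holds. We also do not obtain a rate of convergence for the frontier. In the stable case $w(h)=\alpha/h$, so the integral in \eqref{scale} diverges only logarithmically, and we expect the influence of the coins to decay correspondingly slowly.

\end{document}
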